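# Parallel Bulk Updates on Search Trees with a Counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhremtsev and Sanders showed that $k$ sorted updates can be applied to an $(a,b)$-tree with $m$ elements in time $O(\frac kp\log\frac mk+\log p+\log m)$ on a CREW PRAM with $p$ processors. We give a short, self-contained proof. The tree is cut into intact subtrees, and a counter in base $a$, evaluated by a prefix computation, determines the nodes needed to reassemble them. No node is ever split or fused, and nothing is pipelined. Their bounds for joining many trees and for set operations follow from the same construction.

## I. Introduction

A *bulk update* applies a sorted batch of $k$ insertions and deletions to a search tree with $m$ elements. Akhremtsev and Sanders [1, Theorem 4] proved that for $(a,b)$-trees this takes deterministic time
$$O\Big(\frac kp\log\frac mk+\log p+\log m\Big)$$
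on $p$ processing elements (PEs). Throughout, $\log x$ means $\max(1,\log_2x)$. For $k\le m$, the bound combines logarithmic latency with optimal work.

Their algorithm splits the tree, updates each part sequentially, and joins the parts in pairs. Most of the effort goes into making a pairwise join take constant time. This requires preprocessed spines, stacks of spine arrays with a PE for each stack entry, and a PE waiting at each spine node that may overflow.

We replace all of this by two observations.

1. Remove the inner nodes on the search paths *together with their left and right neighbors*. What remains can be rebuilt greedily: on each level, collect consecutive trees into groups of $a$, and let the last group take the remainder. The neighbors supply enough material that no group is too small.
2. Numbering the trees afresh on each level would cost $\Theta(\log p)$ time per level. However, one counter in base $a$ describes the groups on all levels. Its steps compose in constant time, so a single prefix computation evaluates it.

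Section II fixes the notation, and Section III turns the counter into a parallel join. The bulk update theorem is proved in Section IV and applied to set operations in Section V. Apart from binary search, the only tool we assume is parallel prefix computation. The proof covers all $b\ge 2a-1$, so it includes 2-3 trees as well as the trees with $b\ge2a$ treated in [1].

### Related Work

Sequentially, Brown and Tarjan [4] merge two balanced trees in time $O(k\log\frac mk)$, which matches the comparison lower bound. Huddleston and Mehlhorn [7] treat $(a,b)$-trees. Our count of visited nodes is the usual argument from this line of work.

Paul, Vishkin and Wagener [12] update 2-3 trees in logarithmic time by pipelining, with $O(k\log m)$ work. The join-based algorithms of Blelloch, Ferizovic and Sun [2] are short and work-optimal, but have span $O(\log k\log m)$. After [1], optimal work with logarithmic span was obtained by Lim [10], using pipelined splitting and joining, and by Blelloch, Fineman, Gu and Sun [3], using many-way divide and conquer. Both work in asynchronous models, which we do not consider.

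Goodrich, Gu, Kitagawa and Sun [6] build on the spine arrays of [1] to obtain I/O-efficient joins. Men, Gu, Sun and Xu [11] give simple batch updates for B$^+$-trees with polylogarithmic span. De Man and Dhulipala [5] give simple algorithms for treaps with optimal expected work and logarithmic span with high probability, using compare-and-swap.

Several of our ingredients are borrowed. The choice of separators is that of [1], which adapts parallel merging [13]. Cutting a level into groups is the standard bottom-up construction of B-trees (compare the Promote primitive of [11]). Removing neighbors is analogous to a Whitney decomposition. Our counter is a variant of the recurrence with which Yeung [14] characterizes alphabetic codes; his rounds up and ours rounds down. Solving a recurrence by composing its steps goes back to Kogge and Stone [8] and Ladner and Fischer [9]. We know of no earlier use of this combination to join or update search trees.

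## II. Preliminaries

Fix integer constants $a\ge2$ and $b\ge2a-1$. In an *$(a,b)$-tree*:

- the elements have distinct keys and are stored in the leaves in increasing order;
- the leaves lie at equal depth;
- each inner node has between $a$ and $b$ children, except that the root may have as few as two.

A single leaf also counts as a tree. Between two consecutive children, a node stores a *splitter* that is at least every key below the left child and smaller than every key below the right child. As in the bulk update algorithm of [1], each node also stores its *size*, the number of leaves below it. Our algorithms maintain splitters and sizes.

Leaves have *height* $0$, and we identify a node with its subtree. A non-root node of height $h$ has at least $a^h$ leaves, and a tree with $m$ leaves has height at most $\log m$.

*a) Ranges and Neighbors.* The splitters assign to each node $v$ a *range* $(\mathrm{lo}(v),\mathrm{hi}(v)]$, consisting of the keys whose search passes through $v$. On each level, the ranges partition $(-\infty,\infty]$. The *neighbors* of $v$ are the nodes directly to its left and right on its level. They need not be its siblings.

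*b) Machine Model.* We use a CREW PRAM with unit-cost key comparisons and unit-cost arithmetic, including division, on integers of logarithmic length. For an associative operation that takes constant time, $p$ PEs compute all prefixes of $r$ items in time $O(r/p+\log p)$ [9].

## III. Parallel Join

We want to join a sequence $P_1,\dots,P_N$ of disjoint *pieces* with $n\ge1$ leaves in total. Each piece is a single leaf or a proper subtree of some $(a,b)$-tree. It comes with its height $h_i$ and a *bound*, which is at least every key in $P_i$ and smaller than every key in later pieces.

Read all leaves of the sequence from left to right. We call the sequence *padded* if every inner node $v$ of every piece satisfies the following condition and its mirror image:

> The leaves of $v$ are either the last leaves of the sequence, or they are followed directly by all leaves of the right neighbor of $v$ in its original tree.

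**Theorem 1.** *Suppose a padded sequence with $n$ leaves is distributed in order over $p$ PEs, with at most $q$ pieces on each. Then it can be joined into an $(a,b)$-tree in time $O(q+\log p+\log n)$, without modifying any piece.*

We first define the nodes of the result, then its edges, and then compute both in parallel.

### A. The Counter

Write $[x]_h=a^h\lfloor x/a^h\rfloor$, and define
$$x_0=0,\qquad x_i=[x_{i-1}]_{h_i}+a^{h_i}.\tag{1}$$
Thus a piece of height $h$ advances the counter to the next multiple of $a^h$. The $x_i$ increase strictly, and $x_N\le\sum_i a^{h_i}\le n$.

For every $h\ge h_i$ such that $a^h$ divides $x_i$, piece $P_i$ *owns* a node $(h,x_i)$ with *level* $h$ and *position* $x_i$. The node $(h_i,x_i)$ is the root of $P_i$. The others are *new* nodes, one for each carry of the counter. No level exceeds $R=\lfloor\log_a x_N\rfloor\le\log n$. From now on, "level-$h$ node" refers only to these owned nodes.

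An *$h$-run* is a maximal nonempty block of consecutive pieces of height at most $h$. Every level-$h$ node, and every new node of level $h+1$, is owned by a piece of some $h$-run.

**Lemma 1.** *Let $P_{l+1},\dots,P_r$ be an $h$-run, and let $t=\lfloor(x_r-x_l)/a^h\rfloor$. Then $a^{h+1}$ divides $x_l$, and the level-$h$ nodes of the run have positions*
$$x_l+a^h,\quad x_l+2a^h,\quad\dots,\quad x_l+ta^h.$$
*Its new nodes of level $h+1$ lie at every $a$-th of these positions.*

*Proof.* Either $l=0$ or $h_l>h$, so $a^{h+1}$ divides $x_l$. A piece of height at most $h$ cannot move the counter past a multiple of $a^h$ without stopping there. Hence every multiple of $a^h$ in $(x_l,x_r]$ is one of $x_{l+1},\dots,x_r$. Every $a$-th of them is a multiple of $a^{h+1}$. ∎

The next lemma is the only place where padding is used.

**Lemma 2.** *In Lemma 1, if $h<R$ then $t\ge a$.*

*Proof.* Since $a^{h+1}$ divides $x_l$, it suffices to find a multiple of $a^{h+1}$ in $(x_l,x_r]$. If the run is the whole sequence, take $a^R$.

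Otherwise the run is adjacent to a piece of height greater than $h$. Let $v$ be the node of height $h+1$ in that piece that is closest to the run. By padding, the leaves next to $v$ on the side of the run are those of a neighbor $w$ of $v$. The nearest of them lies in a piece of height at most $h$, so no piece contains $w$. The leaves of $w$ are therefore partitioned into consecutive pieces that are proper subtrees of $w$. All these pieces belong to the run.

Consider any node $u$ of height $g$ in the subtree $w$ whose leaves are partitioned into pieces $P_{i+1},\dots,P_j$. We show by induction on $g$ that $(x_i,x_j]$ contains a multiple of $a^g$. If $u$ is itself a piece, take $x_j$. Otherwise the claim holds for each child of $u$. There are at least $a$ children, because $w$ has a neighbor and so $u$ is not a root. Their intervals are disjoint, so $(x_i,x_j]$ contains at least $a$ multiples of $a^{g-1}$. Among $a$ consecutive such multiples, one is divisible by $a^g$.

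Taking $u=w$ proves the lemma. ∎

### B. Linking the Nodes

Each new node chooses its children by a local rule.

> **Rule.** The children of a new node $(h+1,y)$ are the level-$h$ nodes with positions in $(y-a^{h+1},\,y]$. If there is no level-$h$ node at position $y+a^{h+1}$, it also takes those with positions in $(y,\,y+a^{h+1})$.

Children are ordered by position. If level $R$ has only one node, that node is the root. Otherwise we put one more node above level $R$ as the root.

For example, let $a=2$ and let the heights be $0,0,0,1,2,1,0,0$. The counter takes the values $1,2,3,4,8,10,11,12$. In the table, new nodes are bold and braces enclose siblings.

| Level | Positions |
|---|---|
| 3 | **8** |
| 2 | {**4**, 8, **12**} |
| 1 | {**2**, 4}, {10, **12**} |
| 0 | {1, 2, 3}, {11, 12} |

**Lemma 3.** *The rule produces an $(a,b)$-tree whose leaves are those of $P_1,\dots,P_N$, in order.*

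*Proof.* Let $h<R$, and let $(h+1,y)$ be a new node of the $h$-run $P_{l+1},\dots,P_r$. Nodes of earlier runs have positions at most $x_l\le y-a^{h+1}$. Nodes of later runs have positions greater than $x_{r+1}$, and $x_{r+1}\ge y+a^{h+1}$ because $h_{r+1}>h$. So the rule sees only nodes of the same run.

By Lemma 1, the rule cuts the $t$ level-$h$ nodes of the run into $\lfloor t/a\rfloor$ consecutive groups of $a$ and adds the remaining $t\bmod a$ nodes to the last group. By Lemma 2, there is a last group. Hence every level-$h$ node gets exactly one parent, and every new node gets between $a$ and $2a-1\le b$ children.

An $(h+1)$-run is a concatenation of $h$-runs and pieces of height $h+1$. It follows by induction on $h\le R$ that the level-$h$ nodes of an $h$-run are roots of trees of height $h$ that hold exactly the leaves of the run, in order and at equal depth.

Finally, the whole sequence is the only $R$-run. It has $\lfloor x_N/a^R\rfloor$ nodes of level $R$, a number between $1$ and $a-1$. So the root also has a legal degree. ∎

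### C. The Parallel Algorithm

Let the triple $\langle h,c,d\rangle$ of nonnegative integers denote the map $x\mapsto[x+c]_h+d$. Step $i$ of (1) is $\langle h_i,0,a^{h_i}\rangle$, and the identity is $\langle0,0,0\rangle$.

**Lemma 4.** *Applying $\langle h,c,d\rangle$ and then $\langle g,c',d'\rangle$ gives*
$$\langle h,\;c,\;[d+c']_g+d'\rangle\ \text{ if } g\le h,\qquad \langle g,\;c+[d+c']_h,\;d'\rangle\ \text{ if } g>h.$$

*Proof.* Put $y=x+c$ and $z=d+c'$. The composition sends $x$ to $[[y]_h+z]_g+d'$.

If $g\le h$, then $a^g$ divides $[y]_h$, so $[[y]_h+z]_g=[y]_h+[z]_g$.

If $g>h$, then $[u]_g$ depends only on $[u]_h$. Both $u=[y]_h+z$ and $u=y+[z]_h$ have $[u]_h=[y]_h+[z]_h$. Hence $[[y]_h+z]_g=[y+[z]_h]_g$. ∎

The last two entries of the resulting triple sum to at most $c+d+c'+d'$. Thus no entry exceeds $n$ when we compose steps of (1). After summing the sizes and tabulating the powers of $a$ up to $an$, the PEs proceed as follows.

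*a) Evaluating the Counter.* Each PE composes the steps of its pieces. A prefix computation on these $p$ maps gives each PE the counter value before its first piece. From there it evaluates (1) sequentially. This takes time $O(q+\log p)$.

*b) Listing the Nodes.* Each PE lists the nodes owned by its pieces, testing $x_i$ against $a^{h_i+1},a^{h_i+2},\dots$ until divisibility fails. Suppose it finds $\nu$ nodes, of which $\nu_h$ have level $h$. These $\nu_h$ nodes are consecutive on their level. By Lemma 1, those that share their position with a new node of level $h+1$ are at least $a\ge2$ places apart. So the PE has at most $\nu_h/2+1$ new nodes of level $h+1$. Summing over $h<R$ gives $\nu\le q+\nu/2+R$, that is, $\nu\le2(q+R)$.

*c) Sorting by Level.* A counting sort puts all nodes into one array, ordered by level and then by position. Specifically, we take prefix sums of the $p(R+1)$ counts $\nu_h$, ordered by level and then by PE, and each PE writes its nodes at the resulting offsets. With each new node $(h+1,y)$ it records the array index of $(h,y)$, which has the same owner. This takes time $O(q+R+\log p)$.

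*d) Linking.* We process the levels from the bottom up, dividing each level evenly among the PEs. All nodes mentioned in the rule for $(h+1,y)$ lie within $a$ array places of $(h,y)$, so a new node finds its children in constant time. Its size is the sum of their sizes. It inherits the bound of its last child, and the bounds of the other children become its splitters. Each node is written by one PE only. There are at most $2p(q+R)$ nodes on $R+1$ levels, so this takes time $O(q+R)$, including the root.

Together with Lemma 3, this proves Theorem 1. ∎

### D. Joining Arbitrary Trees

The following consequence is not needed for bulk updates. It recovers [1, Theorem 2] and, unlike the optimal join given there, also maintains subtree sizes.

**Theorem 2.** *Let $T_1,\dots,T_k$ be nonempty $(a,b)$-trees of total size $m$, with all keys of $T_i$ smaller than those of $T_{i+1}$. They can be joined on $k$ PEs in time $O(\log m)$ with $O(k\log\frac mk)$ work.*

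*Proof.* PE $i$ discards the inner nodes on the leftmost and rightmost paths of $T_i$ and lists the $O(\log|T_i|)$ remaining subtrees. The bound of a leaf is its key, and that of any other piece $v$ is $\mathrm{hi}(v)$. No inner node of a piece is first or last on its level in $T_i$, so the sequence is padded. By concavity, it has $N=O(k\log\frac mk)$ pieces.

Pack the lists into one array using a prefix sum, and apply Theorem 1 with $p=\min(k,\lceil N/\log m\rceil)$ and $q=O(\log m)$. The time is $O(\log m)$, and the work is $O(N+\log m)=O(k\log\frac mk)$. ∎

## IV. Bulk Updates

A bulk update has three phases. We first divide the key space into blocks. In the **cut** phase, each PE lists the pieces of the updated sequence that belong to its block. The **join** phase is one application of Theorem 1.

**Theorem 3** (cf. [1, Theorem 4]). *Let $T$ be an $(a,b)$-tree with $m\ge1$ elements, and let $I$ be an array of $k\ge1$ insertions and deletions, sorted by key. On a CREW PRAM with $p$ PEs, the updated $(a,b)$-tree can be computed deterministically in worst-case time*
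$$O\Big(\frac kp\log\frac mk+\log p+\log m\Big).$$

For $k\le m$, the choice $p=\lceil k\log\frac mk/\log m\rceil$ gives time $O(\log m)$ and work $O(k\log\frac mk)$.

Inserting a present key replaces its element, and deleting an absent key has no effect. Thus only the last operation on each key matters. A prefix sum removes the others, so we assume that the keys of $I$ are distinct.

### A. Selecting the Separators

For $1\le j<p$, PE $j$ reads the key of rank $\lceil jk/p\rceil$ in $I$. It also finds the key of rank $\lceil jm/p\rceil$ in $T$, using the sizes. We merge these two sorted lists by locating each entry in the other list with a binary search, breaking ties in favor of $I$. This takes time $O(\log m+\log p)$.

The merged list divides $(-\infty,\infty]$ into $2p-1$ possibly empty *blocks* of the form $(z,z']$. Each block contains at most $k'=\lceil k/p\rceil$ keys of $I$ and at most $m'=\lceil m/p\rceil$ keys of $T$. At the cost of a factor two in time, we give each block its own PE.

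### B. Cut Phase

The *extended range* $E(v)$ of a node $v$ of $T$ is the union of the ranges of $v$ and its neighbors. It is an interval. We call an inner node *open* if $E(v)$ contains a key of $I$. The extended range of a child is contained in that of its parent, so all ancestors of an open node are open. The root is open unless it is a leaf.

Discarding the open nodes leaves a sequence of subtrees, the *old pieces*. The bound of a leaf is its key, and the bound of any other piece $v$ is $\mathrm{hi}(v)$. No key of $I$ lies in the range of a piece of positive height. We can therefore apply $I$ by merging it with the old pieces, comparing keys with bounds and adding, replacing or removing single leaves. The result is the *updated sequence*.

**Lemma 5.** *The updated sequence is padded.*

*Proof.* Let $v$ be an inner node of a piece. It is not open, so no update falls into $E(v)$. If $v$ has a right neighbor, all leaves of that neighbor are still present and directly follow those of $v$. If it has none, then $\mathrm{hi}(v)=\infty$ and no leaf follows. The left side is symmetric. ∎

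**Lemma 6.** *For each block $B$, one PE can list, in order, the pieces of the updated sequence whose bounds lie in $B$ in time $O(\frac kp\log\frac mk+\log m+\log k)$.*

*Proof.* Let $B=(z,z']$. The PE traverses $T$ depth first from left to right. It visits only nodes whose ranges meet $B$, and it descends only from open nodes. This reaches every old piece whose bound lies in $B$, since that bound lies in the ranges of the piece and all its ancestors. The PE then merges these pieces with the at most $k'$ updates in $B$, in linear time.

*Cost of a visit.* The traversal carries along the height, range and neighbors of the current node $v$, and the ranges of those neighbors. A neighbor of a child of $v$ is a child of $v$ or of a neighbor of $v$, so this information is updated in constant time.

The traversal also keeps a cursor in $I$, placed between the last key that is at most $y=\max(z,\mathrm{lo}(v))$ and the first key greater than $y$. Since $\mathrm{lo}(v)\le y<\mathrm{hi}(v)$, the interval $E(v)$ contains a key of $I$ exactly when it contains one of the keys beside the cursor. The value $y$ never decreases and stays below $z'$. So after one binary search, the cursor advances at most $k'$ times in total. Apart from this, a visit takes constant time.

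*Number of visits.* Every visited node except the root is a child of an open node whose range meets $B$. It suffices to count these open nodes. The nodes of height $h$ whose ranges meet $B$ are consecutive on their level, and we have two estimates.

- All but the first and the last have their ranges inside $B$, and each of those holds at least $2^h$ keys. So there are at most $m'/2^h+2$ nodes.
- All but the first two and the last two have their extended ranges inside $B$. A key lies in at most three extended ranges per level. So at most $3k'+4$ of the nodes are open.

Let $L=\lceil\log\frac mk\rceil$. Use the second estimate for $h\le L$ and the first for $L<h\le\log m$. The total is at most
$$L(3k'+4)+\frac{m'}{2^L}+2\log m=O\Big(\frac kp\log\frac mk+\log m\Big),$$
because $m'/2^L\le k/p+1$ and $L=O(\log m)$. ∎

### C. Join Phase

The bounds increase along the updated sequence, so the PEs now hold this sequence in order. If it is empty, we return the empty tree. Otherwise it has $n\le m+k$ leaves and is padded by Lemma 5. The number $q$ of pieces per PE is bounded by the time in Lemma 6.

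By Theorem 1, all three phases together take time
$$O\Big(\frac kp\log\frac mk+\log p+\log m+\log k\Big).$$
Since $\log k\le\log p+k/p$, the last term can be dropped. This proves Theorem 3. ∎

The algorithm only reads $T$, so the old version of the tree remains valid.

## V. Operations on Two Trees

**Theorem 4.** *Let $U$ and $T$ be $(a,b)$-trees with $1\le k=|U|\le|T|=m$. Trees for $U\cup T$, $U\cap T$, $T\setminus U$, $U\setminus T$ and $U\bigtriangleup T$ can be computed within the time bound of Theorem 3.*

*Proof.* Each PE uses the sizes to find its share of at most $\lceil k/p\rceil$ consecutive leaves of $U$ and copies them to an array $I$. This takes time $O(k/p+\log k)$. We then select separators and run the cut phase on $T$. Its merge reveals, for every key of $I$, whether that key occurs in $T$.

*a) Union, $T\setminus U$ and Symmetric Difference.* During the merge we insert the absent keys, delete the present keys, or do both, respectively. Each case is a bulk update.

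*b) Intersection and $U\setminus T$.* We keep only the present or only the absent keys of $I$, respectively. They form a sequence of single leaves, with at most $k'$ per block. Such a sequence has no inner nodes and is therefore padded. Unless it is empty, Theorem 1 builds the tree. ∎
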